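# A rank-one proof of Morier-Genoud's theorem on the geometric lifting of the Schützenberger involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morier-Genoud showed that the Schützenberger involution, read from string data to Lusztig data, is a translate of the tropicalization of an explicit rational map. It is affine when both data use the same reduced word. We obtain the affine formula by showing that one coefficient of one PBW vector equals 1, which is a computation in $U_q(\mathfrak{sl}_2)$. The general case needs a change of reduced word, which we derive from one identity of $2\times2$ matrices. The proof is uniform in all types. It does not use the Berenstein–Zelevinsky tropicalization theorem on which the original proof rests.

## 1. The theorem

### Canonical bases

Let $G$ be a simply connected complex semisimple group, with Lie algebra $\mathfrak g$ and Cartan matrix $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. A *word* means a reduced word $\mathbf i=(i_1,\dots,i_N)$ for the longest element $w_0$ of the Weyl group.

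We use the conventions of [BZ3, §3], as does [MG1]. We work in $U_q(\mathfrak g)$; the bases and maps in [MG1] are the specializations at $q=1$. Let $T_i$ be Lusztig's automorphism $T'_{i,-1}$. Let $\omega$ be the automorphism that exchanges $E_i$ with $F_i$ and inverts $K_i$. For $n\in\mathbb Z_{\ge0}^N$, the PBW monomial is
$$p_{\mathbf i}(n)=E_{i_1}^{(n_1)}\;T_{i_1}\big(E_{i_2}^{(n_2)}\big)\cdots T_{i_1}\cdots T_{i_{N-1}}\big(E_{i_N}^{(n_N)}\big).$$
There is a unique bar-invariant element
$$b^+_{\mathbf i}(n)\in p_{\mathbf i}(n)+\sum_{n'}q^{-1}\mathbb Z[q^{-1}]\,p_{\mathbf i}(n').\tag{1}$$
The elements $b_{\mathbf i}(n)=\omega(b_{\mathbf i}^+(n))$ form the canonical basis $\mathcal B$ of $U_q^-$. The bijection $b_{\mathbf i}:\mathbb Z_{\ge0}^N\to\mathcal B$ is the *Lusztig parametrization*.

The *string datum* $c_{\mathbf i}(b)=(t_1,\dots,t_N)$ of $b\in\mathcal B$ is defined by
$$\beta_0=b,\qquad t_k=\varepsilon_{i_k}(\beta_{k-1}),\qquad \beta_k=\tilde e_{i_k}^{\,t_k}\beta_{k-1}.\tag{2}$$
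This process ends at $\beta_N=1$, so $c_{\mathbf i}$ is injective [K2, Li].

Let $V=V(\lambda)$ be the simple module of dominant highest weight $\lambda$. The nonzero vectors $bv_\lambda$, for $b\in\mathcal B$, are distinct and form its canonical basis $\mathcal B(\lambda)$. We regard $\mathcal B(\lambda)$ as a subset of $\mathcal B$; the inclusion commutes with the $\tilde e_i$. Let $v^{\rm low}\in\mathcal B(\lambda)$ be the element of lowest weight.

The map to be computed is the linear isomorphism $\Phi_\lambda:V(\lambda)\to V(-w_0\lambda)$ that satisfies $\Phi_\lambda(uv)=\omega(u)\Phi_\lambda(v)$ and carries canonical basis to canonical basis [Lu, §21.1]. It sends $b^+_{\mathbf i}(n)v^{\rm low}$ to $b_{\mathbf i}(n)v_{-w_0\lambda}$. Thus each $b^+_{\mathbf i}(n)v^{\rm low}$ lies in $\mathcal B(\lambda)\cup\{0\}$, and for $b\in\mathcal B(\lambda)$,
$$b_{\mathbf i}^{-1}\Phi_\lambda(b)=n\iff b=b^+_{\mathbf i}(n)\,v^{\rm low}.\tag{3}$$

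### The geometric side

All group computations take place in the Langlands dual group $G^\vee$, so we omit the superscript $\vee$ used on maps in [MG1]. Let $B^\pm$ be opposite Borel subgroups of $G^\vee$, with unipotent radicals $U^\pm$. Let $\psi_i:SL_2\to G^\vee$ be the simple root homomorphisms, and put
$$x_i(t)=\psi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad y_i(t)=\psi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad h_i(t)=\psi_i\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.$$
The subgroups $x_i$ and $y_j$ commute for $i\ne j$. Since $G^\vee$ has the transposed Cartan matrix,
$$x_i(u)\,h_j(t)=h_j(t)\,x_i(t^{-a_{ij}}u).\tag{4}$$

Let $\tau$ be the involutive automorphism that exchanges $x_i(t)$ with $y_i(t)$ and inverts the torus. It is written $x\mapsto x^{\iota T}$ in [MG1]. For $g\in B^-U^+$, let $[g]_+$ be its factor in $U^+$. Set
$$x_{\mathbf i}(t)=\prod_{k=1}^Nx_{i_k}(t_k),\qquad x_{-\mathbf i}(t)=\prod_{k=1}^Ny_{i_k}(t_k)h_{i_k}(t_k)^{-1},\qquad \zeta(x)=[\tau(x)]_+ .$$
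By the Bruhat decomposition, $x_{\mathbf i}$ maps $(\mathbb C^\times)^N$ injectively into $U^+\cap B^-w_0B^-$. It is therefore birational onto $U^+$ (see [BZ2]), and $x_{\mathbf i}^{-1}$ denotes its rational inverse.

A rational function is *subtraction-free* if it is a ratio of nonzero polynomials with nonnegative integer coefficients. Its *tropicalization* $[f]_{\rm trop}$ replaces $+,\times,\div$ by $\min,+,-$, and positive constants by $0$. For maps, both notions apply componentwise. Tropicalization is well defined and respects composition [BFZ]. Note that $[f]_{\rm trop}(0)=0$.

**Theorem** ([MG1, Théorème 3.4 and Corollaire 3.5]). *For any two words $\mathbf i,\mathbf i'$, the map $x_{\mathbf i}^{-1}\circ\zeta\circ x_{-\mathbf i'}$ is subtraction-free. For every dominant $\lambda$ and every $t\in c_{\mathbf i'}(\mathcal B(\lambda))$,*
$$b_{\mathbf i}^{-1}\Phi_\lambda c_{\mathbf i'}^{-1}(t)=\big[x_{\mathbf i}^{-1}\circ\zeta\circ x_{-\mathbf i'}\big]_{\rm trop}(t)+b_{\mathbf i}^{-1}\Phi_\lambda(v_\lambda).$$
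*When $\mathbf i'=\mathbf i$, this vector is $l_{\mathbf i}+A_{\mathbf i}(t)$, where*
$$(l_{\mathbf i})_k=\langle\lambda,\alpha_{i_k}^\vee\rangle,\qquad A_{\mathbf i}(t)_k=-t_k-\sum_{m>k}a_{i_ki_m}t_m .$$

We call the last assertion the *affine formula*.

## 2. Earlier proofs and what is new

Berenstein and Zelevinsky treated a particular word in type $A$ [BZ1]. I know of the following approaches to the general case.

* **Geometric lifting.** Morier-Genoud [MG1, MG2] characterizes the family of maps, for all pairs of words at once, by three conditions. Uniqueness is an induction that uses the action of Kashiwara operators on Lusztig data. Existence uses the theorem of [BZ3, §5], which extends work of Lusztig, that both the Lusztig and the string transition maps are tropicalizations. That theorem rests on explicit rank-two transition formulas, including those for $B_2$ and $G_2$. For the value of $l_{\mathbf i}$, [MG1] refers to [CMM].
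* **Preprojective algebras.** Baumann, Gaussent and Kamnitzer [BGK] reprove the affine formula and give a Kac–Moody generalization. They use folding, the Kashiwara–Saito realization of the crystal, tilting theory and Saito's crystal reflections.
* **MV polytopes.** As [BGK] explains, the affine formula also reflects two ways of computing the vertices of a Mirković–Vilonen polytope; see [Ka, E].

The theorem is Morier-Genoud's. What is new here is the proof, which is simpler in two respects.

1. **The affine formula is read off from the definition (1)** (§3). The argument fixes one word and one basis element and iterates an $\mathfrak{sl}_2$ identity. It uses no transition maps, no geometry, and no description of crystal operators on Lusztig data. It also gives the constant $l_{\mathbf i}$.
2. **The tropicalization theorem is no longer an input.** The full theorem follows in a few lines from the string half of that theorem alone (§4). A reader willing to quote it, as [MG1] does, can stop there. In §5 we prove that half from one $SL_2$ identity, without rank-two transition formulas. The Lusztig half then becomes a corollary (§6).

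Several ideas are borrowed. Alternating braid operators with maximal divided powers to read Lusztig data is in the spirit of the "PBW-strings" of Caldero and Marsh [CM]; we do this in $V(\lambda)$ rather than in the algebra. The map $\theta$ in §5 is a version of the twist map of [BFZ, BZ2]. The maps $e_j$ in §5 are the geometric crystal operators of Berenstein and Kazhdan, whose relation to Kashiwara's tensor product rule is known [BK, N].

### Facts used

Beyond the background in §1, which is needed to state the theorem, we use three standard facts. None of them mentions Lusztig data or compares two words. For $b\in\mathcal B(\lambda)$ and $v\in V$, write $\delta_b(v)$ for the coefficient of $b$ in $v$.

**(F1) Braid operators** [Lu, §5.2 and §37.1]. The operator $T_i$ also acts on $V$, and $T_i(uv)=T_i(u)T_i(v)$. It sends weight $\mu$ to weight $s_i\mu$ and preserves every submodule for the $i$-th copy of $U_q(\mathfrak{sl}_2)$. If $\xi$ has weight $\mu$ and $E_i\xi=0$, then $T_i\xi=F_i^{(\langle\mu,\alpha_i^\vee\rangle)}\xi$.

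**(F2) Top divided powers** [K1, Lemma 5.1.1]; see also [Lu, §14.3]. If $b\in\mathcal B(\lambda)$ and $t=\varepsilon_i(b)$, then
$$\delta_b\circ F_i^{t+1}=0,\qquad \delta_b\circ F_i^{(t)}=\delta_{\tilde e_i^{\,t}b}.$$

**(F3) Kashiwara's embedding** [K2, Theorem 2.2.1], in the explicit form of [NZ, §2.4]. The set $\mathcal B$ is generated from $1$ by the starred Kashiwara operators $\tilde f_j^*$. If $t=c_{\mathbf i}(b)$, then $c_{\mathbf i}(\tilde f_j^*b)$ is obtained by adding $1$ to $t_p$. Here $p$ is the first position that minimizes $A_{\mathbf i}(t)_k$ among the positions $k$ with $i_k=j$.

In [NZ] this rule is stated for an infinite sequence of indices, with $\sigma_k=-A_{\mathbf i}(t)_k$. Take a sequence beginning with $\mathbf i$. All string data then vanish after position $N$, which gives the form above. We use (F3) only in §5.

## 3. The affine formula

**Lemma 1.** *Let $b\in\mathcal B(\lambda)$, $t=\varepsilon_i(b)$, $n=\varphi_i(b)$ and $b'=\tilde e_i^{\,t}b$. Then*
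$$\delta_b\circ E_i^{(n)}T_i=\delta_{b'}.$$

*Proof.* Let $\mu$ be the weight of $b'$. Then $\langle\mu,\alpha_i^\vee\rangle=n+t$, and $b$ has weight $\mu-t\alpha_i=s_i\mu+n\alpha_i$. So both sides vanish on all weight spaces other than $V_\mu$. By (F2), it suffices to show that
$$E_i^{(n)}T_i\,v\equiv F_i^{(t)}v \pmod{F_i^{t+1}V}\qquad\text{for }v\in V_\mu .$$
By $\mathfrak{sl}_2$ theory we may take $v=F_i^{(r)}\xi$, where $\xi$ is a weight vector with $E_i\xi=0$.

If $r=0$, then (F1) gives $E_i^{(n)}T_i\xi=E_i^{(n)}F_i^{(n+t)}\xi=F_i^{(t)}\xi$.

If $r>0$, both sides have weight $\mu-t\alpha_i$ and lie in the simple $U_q(\mathfrak{sl}_2)$-module generated by $\xi$. Hence both are multiples of $F_i^{t+r}\xi$, which lies in $F_i^{t+1}V$. ∎

**Proposition 2.** *For $b\in\mathcal B(\lambda)$ we have $b_{\mathbf i}^{-1}\Phi_\lambda(b)=l_{\mathbf i}+A_{\mathbf i}(c_{\mathbf i}(b))$. In particular, $b_{\mathbf i}^{-1}\Phi_\lambda(v_\lambda)=l_{\mathbf i}$.*

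*Proof.* Take $\beta_k$ and $t_k$ as in (2), and put $n_k=\varphi_{i_k}(\beta_{k-1})\ge0$. Since $\beta_N=v_\lambda$, the weight of $\beta_k$ is $\lambda-\sum_{m>k}t_m\alpha_{i_m}$. Hence
$$n_k=\langle \operatorname{wt}\beta_k,\alpha_{i_k}^\vee\rangle-t_k=(l_{\mathbf i}+A_{\mathbf i}(t))_k .$$

Apply Lemma 1 $N$ times, and then move the braid operators to the right using (F1):
$$1=\delta_{\beta_N}(v_\lambda)=\delta_b\big(E_{i_1}^{(n_1)}T_{i_1}\cdots E_{i_N}^{(n_N)}T_{i_N}v_\lambda\big)=\delta_b\big(p_{\mathbf i}(n)\,T_{i_1}\cdots T_{i_N}v_\lambda\big).$$
The vector $T_{i_1}\cdots T_{i_N}v_\lambda$ has weight $w_0\lambda$. It equals $v^{\rm low}$, as the same equation shows for $b=v^{\rm low}$, where the weights force $n=0$. So for every $b$,
$$\delta_b\big(p_{\mathbf i}(n)\,v^{\rm low}\big)=1.\tag{5}$$

Inverting (1) in a weight space shows that $p_{\mathbf i}(n)-b^+_{\mathbf i}(n)$ is a combination of the $b^+_{\mathbf i}(n')$ with coefficients vanishing at $q=\infty$. Each $b^+_{\mathbf i}(n')v^{\rm low}$ lies in $\mathcal B(\lambda)\cup\{0\}$. Setting $q=\infty$ in (5) therefore gives $b^+_{\mathbf i}(n)v^{\rm low}=b$. Now apply (3). ∎

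## 4. Proof of the theorem

For $b\in\mathcal B$ put $\nu_{\mathbf i}(b)=A_{\mathbf i}(c_{\mathbf i}(b))$. The following statement is proved in §5.

**Proposition 3.** *Let $\rho=x_{\mathbf i}^{-1}\circ x_{\mathbf i'}$.*

*(a) The map $\rho$ is subtraction-free.*

*(b) For all $b\in\mathcal B$ we have $[\rho]_{\rm trop}(\nu_{\mathbf i'}(b))=\nu_{\mathbf i}(b)$.*

*Proof of the Theorem.* We have $\tau(x_{-\mathbf i}(t))=\prod_kx_{i_k}(t_k)h_{i_k}(t_k)$. Moving the torus factors to the left by (4) gives
$$\zeta\circ x_{-\mathbf i}=x_{\mathbf i}\circ M_{\mathbf i},\qquad M_{\mathbf i}(t)_k=t_k^{-1}\prod_{m>k}t_m^{-a_{i_ki_m}}.\tag{6}$$
(This computation is also in [MG1].) Clearly $[M_{\mathbf i}]_{\rm trop}=A_{\mathbf i}$.

Hence $x_{\mathbf i}^{-1}\circ\zeta\circ x_{-\mathbf i'}=\rho\circ M_{\mathbf i'}$, which is subtraction-free by Proposition 3(a). By Propositions 3(b) and 2, its tropicalization sends $c_{\mathbf i'}(b)$, for $b\in\mathcal B(\lambda)$, to
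$$[\rho]_{\rm trop}(\nu_{\mathbf i'}(b))=\nu_{\mathbf i}(b)=b_{\mathbf i}^{-1}\Phi_\lambda(b)-b_{\mathbf i}^{-1}\Phi_\lambda(v_\lambda).$$
The affine formula is Proposition 2. ∎

By (6), $\rho=M_{\mathbf i}\circ(x_{-\mathbf i}^{-1}\circ x_{-\mathbf i'})\circ M_{\mathbf i'}^{-1}$. So Proposition 3 is the string half of the tropicalization theorem of [BZ3, §5], after an invertible monomial change of coordinates. We now prove it directly.

## 5. Changing the word

Both parts of Proposition 3 come from the following identity of rational maps.

**Lemma 4.** *Fix a word $\mathbf i$ and an index $j$. For $1\le k\le N+1$ put*
$$D_k=1+r\sum_{m\ge k,\ i_m=j}u_m .$$
*Then $[x_{\mathbf i}(u)\,y_j(r)]_+=x_{\mathbf i}(u')$, where*
$$u'_k=u_k\,D_k^{-1}\,D_{k+1}^{\,1-a_{i_kj}}.\tag{7}$$

*Proof.* Put
$$g(D)=\psi_j\begin{pmatrix}D&0\\r&D^{-1}\end{pmatrix}=y_j(r/D)\,h_j(D)\in B^-.$$
We claim that $x_{i_k}(u_k)\,g(D_{k+1})=g(D_k)\,x_{i_k}(u'_k)$.

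If $i_k=j$, then $D_k=D_{k+1}+ru_k$, and both sides equal
$$\psi_j\begin{pmatrix}D_k&u_k/D_{k+1}\\ r&1/D_{k+1}\end{pmatrix}.$$
If $i_k\neq j$, then $D_k=D_{k+1}$ and $x_{i_k}$ commutes with $y_j$, so the claim follows from (4).

Since $g(D_{N+1})=y_j(r)$, we obtain $x_{\mathbf i}(u)y_j(r)=g(D_1)x_{\mathbf i}(u')$. ∎

### Proof of Proposition 3(a)

Let $\dot w_0$ represent $w_0$, and put $\theta(x)=[\dot w_0\tau(x)]_+$. This is defined on the dense open subset $U^+\cap B^-w_0B^-$ of $U^+$. For $x,x'\in U^+$,
$$x'=\theta(x)\iff x'\tau(x)^{-1}\in B^-\dot w_0 .$$
The map $g\mapsto\tau(g)^{-1}$ preserves $B^-\dot w_0=\dot w_0B^+$ and sends $x'\tau(x)^{-1}$ to $x\,\tau(x')^{-1}$. So the condition is symmetric in $x$ and $x'$, and $\theta$ is a birational involution. Hence
$$\rho=(x_{\mathbf i}^{-1}\theta\, x_{\mathbf i})\circ(x_{\mathbf i}^{-1}\theta\, x_{\mathbf i'}).$$
It therefore suffices to show that $x_{\mathbf i}^{-1}\theta\, x_{\mathbf i'}$ is subtraction-free for every pair of words.

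Since $[[g]_+g']_+=[gg']_+$, applying Lemma 4 $N$ times gives a subtraction-free map $P(s,r_1,\dots,r_N)$ with
$$x_{\mathbf i}(P(s,r))=\big[x_{\mathbf i}(s,\dots,s)\;y_{i'_1}(r_1)\cdots y_{i'_N}(r_N)\big]_+ .$$

We let $s\to+\infty$. We have $x_{\mathbf i}(1,\dots,1)\in B^-\dot w_0\,\gamma$ for some $\gamma\in U^-$. Conjugate by a torus element on which every simple root takes the value $s$. This gives $x_{\mathbf i}(s,\dots,s)\in B^-\dot w_0\,\gamma_s$, where the conjugate $\gamma_s$ of $\gamma$ tends to $1$. Thus, for positive $r$,
$$x_{\mathbf i}(P(s,r))=\big[\dot w_0\,\gamma_s\,\tau(x_{\mathbf i'}(r))\big]_+\longrightarrow\theta(x_{\mathbf i'}(r)).$$

For generic $r$, the map $x_{\mathbf i}^{-1}$ is regular at this limit point and has nonzero coordinates there, because $\theta\circ x_{\mathbf i'}$ is birational. So each component of $P(s,r)$ has a finite nonzero limit, namely the corresponding component of $x_{\mathbf i}^{-1}\theta\,x_{\mathbf i'}(r)$.

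Each component of $P$ is a ratio of two polynomials with nonnegative integer coefficients. Its limit is the ratio of their leading coefficients in $s$, so it is subtraction-free in $r$. ∎

### Proof of Proposition 3(b)

Let $\chi_j:U^+\to\mathbb C$ be the additive character with $\chi_j(x_i(u))=u$ for $i=j$ and $0$ otherwise. Define
$$e_j(x,z)=\Big[x\;y_j\Big(\frac{z-1}{\chi_j(x)}\Big)\Big]_+ .$$
Let $e_{j,\mathbf i}(u,z)$ be this map in the coordinates $x=x_{\mathbf i}(u)$. It is given by (7) with
$$D_k=\frac{\sum_{m<k}u_m+z\sum_{m\ge k}u_m}{\sum_m u_m},$$
where all sums run over positions with $i_m=j$. In particular it is subtraction-free. Since $e_j$ is defined without reference to a word,
$$\rho\big(e_{j,\mathbf i'}(u,z)\big)=e_{j,\mathbf i}\big(\rho(u),z\big).\tag{8}$$

We evaluate $[e_{j,\mathbf i}]_{\rm trop}$ at $(\nu,1)$, for $\nu\in\mathbb Z^N$. Let $p$ be the first position that minimizes $\nu_k$ among those with $i_k=j$. Then $[D_k]_{\rm trop}(\nu,1)$ equals $1$ for $k\le p$ and $0$ for $k>p$. By (7), the coordinate $\nu_k$ changes by
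$$-a_{i_kj}\ \text{ if }k<p,\qquad -1\ \text{ if }k=p,\qquad 0\ \text{ if }k>p .$$
This is exactly the change in $A_{\mathbf i}(t)$ when $t_p$ increases by $1$. So (F3) says that, for every word,
$$[e_{j,\mathbf i}]_{\rm trop}(\nu_{\mathbf i}(b),1)=\nu_{\mathbf i}(\tilde f_j^*b).$$

Tropicalizing (8) now shows that if (b) holds for $b$, it holds for $\tilde f_j^*b$. It holds for $b=1$, where both sides are $0$. Hence it holds on all of $\mathcal B$. ∎

This completes the proof of the Theorem.

## 6. Two consequences

**The Schützenberger involution.** Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. The Schützenberger involution $\eta_\lambda$ is $\Phi_\lambda$ followed by the diagram automorphism, which sends $b_{\mathbf i}(n)$ to $b_{\mathbf i^*}(n)$. Proposition 2 therefore gives [MG1, Corollaire 4.1]:
$$b_{\mathbf i^*}^{-1}\,\eta_\lambda\, c_{\mathbf i}^{-1}(t)=l_{\mathbf i}+A_{\mathbf i}(t).$$

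**The Lusztig transition maps.** Conjugation by a torus element on which the $i$-th simple root takes the value $z_i$ multiplies the $k$-th coordinate of the chart $x_{\mathbf i}$ by $z_{i_k}$. This holds for every word, so
$$[\rho]_{\rm trop}(\nu+l_{\mathbf i'})=[\rho]_{\rm trop}(\nu)+l_{\mathbf i}.$$
By Propositions 2 and 3, $[\rho]_{\rm trop}$ then sends $b_{\mathbf i'}^{-1}\Phi_\lambda(b)$ to $b_{\mathbf i}^{-1}\Phi_\lambda(b)$. Every element of $\mathcal B$ has the form $\Phi_\lambda(b)$ for sufficiently dominant $\lambda$. Hence
$$b_{\mathbf i}^{-1}\circ b_{\mathbf i'}=[x_{\mathbf i}^{-1}\circ x_{\mathbf i'}]_{\rm trop}\quad\text{on }\mathbb Z_{\ge0}^N .$$
This is the other half of the tropicalization theorem that [MG1] takes as input.
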